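\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sf}[1]{\mathcal{#1}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[McKay correspondence for Gorenstein surface singularities]{Special reflexive modules on Gorenstein surface singularities: a short proof of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
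Fern\'andez de Bobadilla and Romano-Vel\'azquez proved that the non-free indecomposable special reflexive modules on a normal Gorenstein surface singularity correspond bijectively to the crepant divisors over the singular point. We give a short proof of this theorem. The key idea is to restrict full sheaves to the canonical cycle, where a count of sections shows that the special ones become trivial. This replaces the theory of degeneracy modules, and it works in every characteristic. We also compute the ranks of the special modules, and recover the existence of arbitrarily large families of indecomposable reflexive modules when the singularity is not log canonical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

McKay \cite{McK} observed that the non-trivial irreducible representations of a finite group $G\subset \mathrm{SL}(2,\CC)$ match the exceptional curves in the minimal resolution of $\CC^2/G$. Gonzalez-Sprinberg and Verdier \cite{GV}, and Artin and Verdier \cite{AV}, explained this geometrically: a reflexive module gives a vector bundle on the resolution, whose first Chern class singles out a curve. Esnault \cite{Es} and Wunram \cite{Wu} extended the construction to rational singularities, where the bijection survives for the modules that Wunram called special. Kahn \cite{Ka} treated reflexive modules on minimally elliptic singularities.

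Fern\'andez de Bobadilla and Romano-Vel\'azquez \cite{FR} defined special modules on an arbitrary normal Gorenstein surface singularity, and classified them by divisorial valuations. Their proof, the only one we know of, runs through Sections 3--7 of \cite{FR}. It builds two correspondences between modules with sections and one-dimensional Cohen--Macaulay modules with generators, and controls them by a containment condition, sets of orders and conductors.

In this paper we work directly with the vector bundles. We obtain:
\begin{itemize}
\item the full classification of \cite{FR}, in any characteristic, including the determination of a special module by its first Chern class;
\item a formula for the ranks of the special modules;
\item the families of unbounded dimension by which \cite{FR} addresses the wildness conjecture of Drozd, Greuel and Kashuba \cite{DGK}.
\end{itemize}
No result of \cite{FR} is used. We do not treat its deformation theory, its moduli spaces, or its statements on global Stein surfaces. The next section states the theorem, outlines the proof, and says which ideas are borrowed.

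\section{Description of results}

\subsection{Setting and notation}
Let $(R,\mm)$ be an excellent Henselian normal Gorenstein local domain of dimension $2$, containing an algebraically closed field $k\cong R/\mm$. Put $X=\Spec R$, let $x$ be the closed point, and let $U=X\setminus\{x\}$. Modules are finitely generated. We assume that $R$ is not regular; otherwise reflexive modules are free, there are no crepant divisors, and there is nothing to prove.

This covers both settings of \cite{FR}: complete $\CC$-algebras and complex analytic germs. For a germ one takes $R$ to be its local ring. By relative GAGA, the resolutions and their coherent cohomology are the same for the germ and for $\Spec R$.

Let $\pi\colon Y\to X$ be a resolution. We regard $U$ as an open subset of $Y$, and write $H^i(\Sf{F})=H^i(Y,\Sf{F})$ and $h^i=\dim_k H^i$. The irreducible components of $\pi^{-1}(x)$ are the \emph{exceptional curves}. A \emph{divisor over $x$} is an exceptional curve of some resolution, identified with its strict transforms; equivalently, it is a divisorial valuation centered at $x$.

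A generator of the dualizing module of $R$ is called a \emph{Gorenstein form}. As a rational section of $\omega_Y$ it has a divisor $\sum q_EE$, supported on the exceptional curves, and $q_E$ depends only on the divisor $E$ over $x$. We call $E$ \emph{crepant} if $q_E=0$. The \emph{canonical cycle} is $Z=-\sum q_EE$, so that
\[
\omega_Y\cong\OO_Y(-Z).
\]
The resolution is \emph{small} if $Z\geq 0$. We then regard $Z$ as a possibly empty subscheme of $Y$.

\begin{definition}
The \emph{specialty defect} of a vector bundle $\Sf{V}$ of rank $r$ on $Y$ is
\[
d(\Sf{V})=h^1(\Sf{V}^\vee)-rp_g,\qquad\text{where } p_g=h^1(\OO_Y).
\]
The \emph{full sheaf} of a reflexive module $M$ is the vector bundle $\Sf{M}_Y=(\pi^*M)^{\vee\vee}$. The module $M$ is \emph{special} if $d(\Sf{M}_Y)=0$ for every resolution $Y$. The resolution $Y$ is \emph{adapted} to $M$ if $\Sf{M}_Y$ is globally generated.
\end{definition}

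\subsection{The classification theorem}
Given a reflexive module $M$, choose an adapted resolution $Y$ and form the formal sum over its exceptional curves
\[
c(M)=\sum_E\,(\det\Sf{M}_Y\cdot E)\,[E].
\]
By Lemma~\ref{lem:adapted}, such a $Y$ exists and $c(M)$ does not depend on it.

\begin{theorem}[Fern\'andez de Bobadilla and Romano-Vel\'azquez, for $k=\CC$]\label{th:main}
The map $M\mapsto c(M)$ is a bijection between:
\begin{enumerate}
\item the isomorphism classes of special reflexive $R$-modules without free summands;
\item the finite formal sums $\sum n_E[E]$ of crepant divisors over $x$, with integers $n_E\geq0$.
\end{enumerate}
It takes direct sums to sums. It restricts to a bijection between the non-free indecomposable special modules and the crepant divisors over $x$.
\end{theorem}

This is Theorem 7.10 of \cite{FR} together with its Corollary 7.12, also stated there as Theorem 2.6. In the latter statements the free module is tacitly excluded. Theorem 7.10 describes the sets of divisors in (2) as those which lie on a small resolution and along which the Gorenstein form has no pole. Proposition~\ref{prop:small} shows that the two descriptions agree.

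\subsection{The method and its sources}
The proof has three steps.
\begin{enumerate}
\item Any finite collection of reflexive modules and crepant divisors can be handled on one small resolution (Section~\ref{sec:adapted}).
\item On a small resolution, a globally generated bundle of defect zero is a full sheaf and is trivial on $Z$ (Section~\ref{sec:cohomology}).
\item The twist by $-Z$ kills $H^1$ of every globally generated sheaf. So, for bundles trivial on $Z$, the classical arguments for rational double points apply (Section~\ref{sec:class}).
\end{enumerate}
The simplification lies in Propositions~\ref{prop:small} and~\ref{prop:key}. They take the place of most of Sections 4--6 of \cite{FR}.

The notions of special module, specialty defect, and small and adapted resolution come from \cite{FR}. So do the use of the Leray sequence in Lemma~\ref{lem:special} and the dimension count in Proposition~\ref{prop:unique}; Lemma~\ref{lem:pic} plays the role of \cite[Lemma 7.7]{FR}. We construct adapted resolutions by flattening, as in \cite[\S3]{Ro}. The presentation of a full sheaf as an extension of its determinant is due to Artin and Verdier \cite{AV}, and Proposition~\ref{prop:small} adapts the usual proof that $\pi^*M/\mathrm{torsion}$ is locally free over a rational singularity \cite{AV,Es}. The construction of a bundle from a curvette, and the rank formula in the rational case, are Wunram's \cite{Wu}; see also \cite[\S3.5]{VdB}. Step (2) has a close relative in rank one: Okuma, Watanabe and Yoshida \cite[\S3]{OWY} characterize $p_g$-cycles by triviality on the cohomological cycle.

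\section{Preliminaries on reflexive modules and full sheaves}

\subsection{Standard facts}
Reflexive $R$-modules are the maximal Cohen--Macaulay ones. They correspond to vector bundles on $U$, by restriction and by $H^0(U,-)$. Since $R$ is Gorenstein, they satisfy $\Ext^1_R(M,R)=0$ \cite[Theorem 3.3.10]{BH}. Since $R$ is Henselian, the Krull--Schmidt theorem holds \cite[Chapter 1]{LW}.

Any two resolutions are dominated by a third. A morphism of resolutions $\sigma\colon Y'\to Y$ is a composition of point blow-ups, so $\sigma_*\OO_{Y'}=\OO_Y$ and $R^1\sigma_*\OO_{Y'}=0$. It factors through the blow-up of any point over which it is not an isomorphism. If $\sigma$ is a single blow-up with exceptional curve $F$, the canonical cycle of $Y'$ is
\begin{equation}\label{eq:blowup}
Z'=\sigma^*Z-F.
\end{equation}
The minimal resolution is small, because its canonical sheaf is nef and the intersection form is negative definite.

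The set $\pi^{-1}(x)$ is connected and contains every closed point of $Y$. For a coherent sheaf on $Y$, the group $H^2$ vanishes and $H^1$ is finite dimensional. If the support of the sheaf contains no exceptional curve, then this support is finite over $X$, hence affine. Such a sheaf is globally generated and has $H^1=0$.

We use the following three classical results.

\begin{theorem}\label{th:standard}
Let $\Sf{L}$ be a line bundle and $\Sf{V}$ a vector bundle on a resolution $Y$.
\begin{enumerate}
\item \emph{(Vanishing; \cite[Theorem 3.2]{La}, \cite[Theorem 10.4]{Ko}.)} If $\Sf{L}\cdot E\geq0$ for all exceptional curves $E$, then $H^1(\Sf{L}\otimes\omega_Y)=0$.
\item \emph{(Duality; \cite{Li2}.)} We have $\dim_k H^1_{\pi^{-1}(x)}(Y,\Sf{V}\otimes\omega_Y)=h^1(\Sf{V}^\vee)$.
\item \emph{(\cite[Theorem 12.1]{Li1}.)} If $p_g=0$ and $\Sf{L}\cdot E=0$ for all exceptional curves $E$, then $\Sf{L}\cong\OO_Y$.
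\end{enumerate}
\end{theorem}

\subsection{Generically generated sheaves}
A coherent sheaf on $Y$ is \emph{generically generated} if its global sections generate it outside finitely many closed points. A full sheaf has this property, because it agrees with its subsheaf $\pi^*M/\mathrm{torsion}$ in codimension one.

\begin{lemma}\label{lem:vanishing}
\leavevmode
\begin{enumerate}
\item If $\Sf{F}$ is generically generated, then $H^1(\Sf{F}(-Z))=0$.
\item Let $Y$ be small and let $0\to\Sf{F}\to\Sf{G}\to\Sf{Q}\to0$ be an exact sequence of coherent sheaves. If $\Sf{F}$ and $\Sf{Q}$ are globally generated and $\Supp\Sf{Q}$ misses $Z$, then $\Sf{G}$ is globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sf{F}'\subset\Sf{F}$ be the subsheaf generated by the global sections. Then $\Sf{F}'(-Z)$ is a quotient of some $\omega_Y^{\oplus n}$. As $H^1(\omega_Y)=0$ and $H^2$ vanishes, $H^1(\Sf{F}'(-Z))=0$. The quotient $\Sf{F}/\Sf{F}'$ has finite length, and the claim follows.

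(2) The natural map $\Sf{Q}(-Z)\to\Sf{Q}$ is an isomorphism. By (1), every section of $\Sf{Q}$ therefore lifts to a section of $\Sf{G}(-Z)$, hence to one of $\Sf{G}$. These lifts and the sections of $\Sf{F}$ generate $\Sf{G}$.
\end{proof}

\begin{lemma}\label{lem:sections}
Let $\Sf{V}$ be a generically generated vector bundle of rank $r\geq1$.
\begin{enumerate}
\item There is a map $\phi\colon\OO_Y^r\to\Sf{V}$ which is an isomorphism at the generic point of each exceptional curve. Its dual is injective and induces a surjection $H^1(\Sf{V}^\vee)\to H^1(\OO_Y^r)$. In particular $d(\Sf{V})\geq0$.
\item If $\Sf{V}$ is globally generated, there is an exact sequence $0\to\OO_Y^{r-1}\to\Sf{V}\to\det\Sf{V}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the $k$-span of a finite set of generators of the $R$-module $H^0(\Sf{V})$.

(1) On each exceptional curve choose a closed point at which $W$ generates $\Sf{V}$. A general element of $W^r$ gives a basis of the fibre at each of these points, and defines $\phi$. The map $\phi^\vee$ is generically an isomorphism, so it is injective. The support of its cokernel contains no exceptional curve, so the cokernel has no $H^1$.

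(2) We may assume $r\geq2$. At each closed point of $Y$, the tuples in $W^{r-1}$ which are linearly dependent in the fibre form a subvariety of codimension $2$. The closed points all lie on the curve $\pi^{-1}(x)$, so a general tuple is independent at all of them. The cokernel of the resulting map $\OO_Y^{r-1}\to\Sf{V}$ is then a line bundle, necessarily $\det\Sf{V}$.
\end{proof}

The defect of full sheaves is thus non-negative, and it is additive in direct sums. Hence \emph{direct sums and direct summands of special modules are special}. Free modules are clearly special.

\section{Small adapted resolutions}\label{sec:adapted}

If $\pi^*M$ surjects onto a vector bundle $\Sf{V}$ of the same rank as $M$, then the kernel is torsion. In that case $\Sf{M}_Y\cong\Sf{V}$, and $Y$ is adapted to $M$.

\begin{lemma}\label{lem:adapted}
Every reflexive module $M$ has an adapted resolution $Y$. If $\sigma\colon Y'\to Y$ is a further resolution, then $Y'$ is adapted and $\Sf{M}_{Y'}\cong\sigma^*\Sf{M}_Y$. The sum $c(M)$ is independent of $Y$, has non-negative coefficients, and is additive in direct sums.
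\end{lemma}

\begin{proof}
A surjection $R^n\to M$ defines a morphism from $U$ to a Grassmannian. After blowing up points, it extends to a resolution $Y$. This gives a locally free quotient $\OO_Y^n\to\Sf{V}$ extending $\OO_U^n\to M|_U$. The relations of $M$ map to sections of $\Sf{V}$ which vanish on $U$, hence to zero. So $\pi^*M$ surjects onto $\Sf{V}$, and $Y$ is adapted.

For any adapted $Y$, the inclusions $M\subset H^0(\Sf{M}_Y)\subset H^0(U,M)=M$ show that $\pi^*M\to\Sf{M}_Y$ is onto. Pulling this surjection back by $\sigma$ gives the second claim. By the projection formula, $Y$ and $Y'$ give the same $c(M)$. The coefficients are non-negative because $\det\Sf{M}_Y$ is globally generated. Additivity is seen on a resolution adapted to both summands.
\end{proof}

\begin{lemma}\label{lem:special}
If $d(\Sf{M}_Y)=0$ for one resolution $Y$ adapted to $M$, then $M$ is special.
\end{lemma}

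\begin{proof}
Let $\pi_1\colon Y_1\to X$ be any resolution. Choose a resolution $Y'$ with morphisms $\sigma\colon Y'\to Y$ and $\tau\colon Y'\to Y_1$. By adjunction,
\[
\tau_*(\Sf{M}_{Y'}^\vee)=\tau_*\Sf{H}om(\tau^*\pi_1^*M,\OO_{Y'})=\Sf{H}om(\pi_1^*M,\OO_{Y_1})=\Sf{M}_{Y_1}^\vee .
\]
The Leray sequence gives $h^1(\Sf{M}_{Y_1}^\vee)\leq h^1(\Sf{M}_{Y'}^\vee)$. Since $\Sf{M}_{Y'}^\vee\cong\sigma^*\Sf{M}_Y^\vee$, the projection formula gives $h^1(\Sf{M}_{Y'}^\vee)=h^1(\Sf{M}_Y^\vee)$. Hence $0\leq d(\Sf{M}_{Y_1})\leq d(\Sf{M}_Y)=0$.
\end{proof}

\begin{proposition}\label{prop:small}
Given finitely many reflexive modules and finitely many crepant divisors, there is a small resolution which is adapted to all the modules and on which all the divisors appear.
\end{proposition}

\begin{proof}
Take a resolution $Y'$, not necessarily small, which is adapted to the modules and contains the divisors. Among the small resolutions dominated by $Y'$, which include the minimal one, choose $Y$ with the largest number of exceptional curves. By \eqref{eq:blowup}, the blow-up of $Y$ at a point of $Z$ is again small. By maximality, $\sigma\colon Y'\to Y$ does not factor through such a blow-up. So $\sigma$ is an isomorphism over a neighbourhood of $Z$.

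A curve $E$ contracted by $\sigma$ thus lies over a point outside $Z$, and repeated use of \eqref{eq:blowup} gives $q_E>0$. Hence the given crepant divisors appear on $Y$.

Let $M$ be one of the given modules, and let $\Sf{F}\subset\Sf{M}_Y$ be the image of $\pi^*M$. The quotient $\Sf{M}_Y/\Sf{F}$ has finite length. It vanishes wherever $\sigma$ is an isomorphism, because $Y'$ is adapted to $M$. So its support misses $Z$, and $\Sf{M}_Y$ is globally generated by Lemma~\ref{lem:vanishing}(2).
\end{proof}

\section{The cohomology of full sheaves and the canonical cycle}\label{sec:cohomology}

\begin{proposition}\label{prop:key}
Let $\Sf{V}$ be a generically generated vector bundle of rank $r$ on a small resolution $Y$. Then
\begin{equation}\label{eq:key}
h^1(\Sf{V}^\vee)=h^0(\Sf{V}|_Z)+\dim_k\bigl(H^0(U,\Sf{V})/H^0(\Sf{V})\bigr).
\end{equation}
If moreover $\Sf{V}$ is globally generated and $d(\Sf{V})=0$, then:
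\begin{enumerate}
\item $\Sf{V}|_Z\cong\OO_Z^r$;
\item $H^0(\Sf{V})$ is a special reflexive module whose full sheaf is $\Sf{V}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:vanishing}(1) we have $H^1(\Sf{V}(-Z))=0$. Restriction to $U$ and restriction to $Z$ therefore give exact sequences
\begin{gather*}
0\to H^0(\Sf{V}(-Z))\to H^0(U,\Sf{V})\to H^1_{\pi^{-1}(x)}(Y,\Sf{V}(-Z))\to0,\\
0\to H^0(\Sf{V}(-Z))\to H^0(\Sf{V})\to H^0(\Sf{V}|_Z)\to0.
\end{gather*}
By duality, the last term of the first sequence has dimension $h^1(\Sf{V}^\vee)$. Comparing the two sequences gives \eqref{eq:key}. For $\Sf{V}=\OO_Y$ it reads $p_g=h^0(\OO_Z)$.

Now let $\Sf{V}$ be globally generated with $h^1(\Sf{V}^\vee)=rp_g$. Take $\phi$ as in Lemma~\ref{lem:sections}(1). Its restriction $\phi|_Z\colon\OO_Z^r\to\Sf{V}|_Z$ is injective, because it is so at the generic points of $Z$ and the Cartier divisor $Z$ has no embedded points. Thus $h^0(\Sf{V}|_Z)\geq rp_g$, and \eqref{eq:key} forces
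\[
h^0(\Sf{V}|_Z)=rp_g,\qquad H^0(\Sf{V})=H^0(U,\Sf{V}).
\]
By the first equality, $\phi|_Z$ is onto on global sections. Since $\Sf{V}|_Z$ is globally generated, $\phi|_Z$ is an isomorphism. This proves (1).

By the second equality, $M=H^0(\Sf{V})$ is reflexive of rank $r$. Since $\pi^*M\to\Sf{V}$ is onto, $\Sf{V}$ is the full sheaf of $M$ and $Y$ is adapted to $M$. Lemma~\ref{lem:special} shows that $M$ is special.
\end{proof}

\begin{corollary}\label{cor:crepant}
If $M$ is special, only crepant divisors occur in $c(M)$.
\end{corollary}

\begin{proof}
Compute $c(M)$ on a small adapted resolution. An exceptional curve which is not crepant lies in $Z$, where the full sheaf is trivial.
\end{proof}

\begin{remark}
The formula of \cite[Theorem 6.1]{FR}, which we do not need, also follows. Let $\Sf{M}$ be any full sheaf of rank $r$ on a small resolution. Then $h^0(\Sf{M}|_Z)=h^1(\Sf{M}^\vee)$ by \eqref{eq:key}, and $h^1(\Sf{M}|_Z)=h^1(\Sf{M})$ by Lemma~\ref{lem:vanishing}(1). In particular $\chi(\OO_Z)=0$, and Riemann--Roch on $Z$ gives $h^1(\Sf{M})=rp_g+d(\Sf{M})-\det\Sf{M}\cdot Z$.
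\end{remark}

\section{The classification of special reflexive modules}\label{sec:class}

\subsection{The module of a crepant divisor}
Let $E$ be an exceptional curve of $Y$. A \emph{curvette} of $E$ is an effective divisor $D$ without exceptional components, such that $D\cdot E=1$ and $D$ misses the other exceptional curves. Such a $D$ is finite over $X$ and has a single closed point, whose maximal ideal is generated by a local equation $u$ of $E$. So $D=\Spec B$, where $B$ is a discrete valuation ring, finite as an $R$-module.

There is a curvette through every closed point $p\in E$ at which the reduced exceptional set is smooth. Indeed, complete $u$ to a regular system of parameters $u,w$ at $p$, and let $D$ be the prime divisor given at $p$ by $w=0$. It is integral and finite over the Henselian scheme $X$, so $p$ is its only closed point.

\begin{proposition}\label{prop:exist}
For every crepant divisor $E$ there is a special module $M$ with $c(M)=[E]$.
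\end{proposition}

\begin{proof}
By Proposition~\ref{prop:small}, $E$ appears on a small resolution $Y$. Let $D=\Spec B$ be a curvette of $E$. It misses $Z$, since $E$ is crepant. A choice of $r$ generators of the $R$-module $B$ gives an exact sequence
\begin{equation}\label{eq:curvette}
0\to\Sf{N}\to\OO_Y^r\to\OO_D\to0 .
\end{equation}
The sheaf $\Sf{N}$ is locally free, since $\OO_D$ has projective dimension one. As $R^r\to B$ is onto and $H^1(\OO_D)=0$, we have $h^1(\Sf{N})=rp_g$. So $\Sf{V}=\Sf{N}^\vee$ has defect zero. The dual of \eqref{eq:curvette} is
\[
0\to\OO_Y^r\to\Sf{V}\to\OO_D(D)\to0 .
\]
Hence $\det\Sf{V}\cong\OO_Y(D)$, and $\Sf{V}$ is globally generated by Lemma~\ref{lem:vanishing}(2). By Proposition~\ref{prop:key}(2), the module $M=H^0(\Sf{V})$ has the required properties.
\end{proof}

\subsection{The first Chern class determines the module}

\begin{lemma}\label{lem:pic}
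Let $\Sf{L}$ be a line bundle on a small resolution $Y$. If $\Sf{L}$ has degree zero on every exceptional curve and $\Sf{L}|_Z\cong\OO_Z$, then $\Sf{L}\cong\OO_Y$.
\end{lemma}

\begin{proof}
If $Z=0$, then $p_g=h^1(\omega_Y)=0$ and Theorem~\ref{th:standard}(3) applies. Let $Z\neq0$. By Theorem~\ref{th:standard}(1) we have $H^1(\Sf{L}(-Z))=0$, so a trivializing section of $\Sf{L}|_Z$ lifts to a section of $\Sf{L}$. The zero divisor $\Delta$ of the lift misses $Z$. Each exceptional curve $E$ is either contained in $\Delta$ or disjoint from it, because $\Delta\cdot E=0$. The curves in $Z$ are disjoint from $\Delta$, so by connectedness all exceptional curves are. Thus $\Delta$ has no closed point, and is empty.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $M$ and $M'$ be special modules of ranks $r,r'\geq1$ with $c(M)=c(M')$. Then $M\oplus R^{r'-1}\cong M'\oplus R^{r-1}$.
\end{proposition}

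\begin{proof}
Take a small resolution $Y$ adapted to both modules, with full sheaves $\Sf{M}$ and $\Sf{M}'$. Both sheaves are trivial on $Z$ by Proposition~\ref{prop:key}(1). By Lemma~\ref{lem:pic}, their determinants are isomorphic to one line bundle $\Sf{L}$. Lemma~\ref{lem:sections}(2) gives an exact sequence
\[
0\to\OO_Y^{r-1}\to\Sf{M}\to\Sf{L}\to0 .
\]
All three terms are globally generated and trivial on $Z$. By Lemma~\ref{lem:vanishing}(1), restriction to $Z$ does not change their $H^1$, and likewise $h^1(\OO_Z)=p_g$. So the exact sequence
\[
H^1(\OO_Y^{r-1})\to H^1(\Sf{M})\to H^1(\Sf{L})\to0
\]
has terms of dimensions $(r-1)p_g$, $rp_g$ and $p_g$, and its first map is injective. The same holds for $\Sf{M}'$. With $L=H^0(\Sf{L})$ we obtain exact sequences
\[
0\to R^{r-1}\to M\to L\to0,\qquad 0\to R^{r'-1}\to M'\to L\to0 .
\]
We conclude as in Schanuel's lemma. The fibre product $M\times_LM'$ is an extension of $M$ by $R^{r'-1}$, and also of $M'$ by $R^{r-1}$. Both extensions split, since $\Ext^1_R(M,R)=\Ext^1_R(M',R)=0$.
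\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For each crepant divisor $E$, take a module given by Proposition~\ref{prop:exist} and remove its free summands. The result is a special module $M_E$ with $c(M_E)=[E]$.

The module $M_E$ is indecomposable. Otherwise it is a sum of two non-zero special modules, one of which has $c=0=c(R)$. That summand is free by Proposition~\ref{prop:unique}, a contradiction.

Let $M$ be any special module, and write $c(M)=\sum n_E[E]$. By Corollary~\ref{cor:crepant}, only crepant divisors occur. By Proposition~\ref{prop:unique}, the modules $M$ and $\bigoplus M_E^{n_E}$ become isomorphic after adding free summands. The Krull--Schmidt theorem then gives
\[
M\cong R^a\oplus\bigoplus_E M_E^{n_E}\qquad\text{for some }a\geq0 .
\]
It also shows that $\bigoplus M_E^{n_E}$ has no free summand. Therefore $\sum n_E[E]\mapsto\bigoplus M_E^{n_E}$ is inverse to $c$, and the non-free indecomposable special modules are exactly the $M_E$.
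\end{proof}

\section{Ranks and Cohen--Macaulay representation type}

This section contains two complements to Theorem~\ref{th:main}. We write $\ord_E(\mm)$ for the least order along $E$ of an element of $\mm$.

\begin{proposition}\label{prop:rank}
For every crepant divisor $E$ we have $\rank M_E=\ord_E(\mm)$.
\end{proposition}

\begin{proof}
Put $m=\ord_E(\mm)$ and $r=\rank M_E$. Work on a small resolution $Y$ adapted to $M_E$ and containing $E$, with full sheaf $\Sf{M}$. A curvette $\Spec B$ of $E$ satisfies $\mm B\subset u^mB$, so the $R$-module $B$ needs at least $m$ generators. At a general point $p\in E$ we have $\mm\OO_{Y,p}=(u^m)$, so for a curvette through $p$ exactly $m$ generators are needed. The proof of Proposition~\ref{prop:exist} then yields a module of rank $m$ with $M_E$ as a summand. Thus $r\leq m$.

Conversely, take $\phi\colon\OO_Y^r\to\Sf{M}$ as in Lemma~\ref{lem:sections}(1). Since $c(M_E)=[E]$, the zero divisor of $\det\phi$ is a curvette $\Spec B$ of $E$. The cokernel $\Sf{A}$ of $\phi^\vee$ is killed by $\det\phi$, and its support is the whole curvette. So the $B$-module $H^0(\Sf{A})$ has positive rank, and surjects onto $B$. By specialty, the surjection $H^1(\Sf{M}^\vee)\to H^1(\OO_Y^r)$ is bijective, so $R^r\to H^0(\Sf{A})$ is onto. Hence $r$ elements generate $B$, and $r\geq m$.
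\end{proof}

The singularity is \emph{log canonical} if $q_F\geq-1$ for every divisor $F$ over $x$. In the next proof, the idea of moving a chain of infinitely near points is that of \cite[Proposition 9.2]{FR}.

\begin{corollary}
Let $(X,x)$ be a complex analytic normal Gorenstein surface germ which is not log canonical. Then it has flat families of pairwise non-isomorphic indecomposable reflexive modules over smooth bases of arbitrarily large dimension. That is, it is of wild Cohen--Macaulay type in the sense used in \cite{FR}.
\end{corollary}

\begin{proof}
Take $F$ with $q_F\leq-2$. Blow up a general point of $F$, and then repeatedly the point where $F$ meets the newest exceptional curve. By \eqref{eq:blowup}, the $j$-th new curve has $q=j(q_F+1)$. Replacing $F$, we may assume that $q_F=-n$ with $n$ as large as we wish. The argument of Proposition~\ref{prop:small} contracts only curves with $q>0$, so $F$ appears on a small resolution $\pi\colon Y\to X$.

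Put $m=\ord_F(\mm)$. At a general point $p\in F$ choose coordinates $u,w$ with $F=\{u=0\}$; then $\mm\OO_{Y,p}=(u^m)$. For $a\in\CC^{n-1}$ consider the curvette
\[
D_a=\{w=a_1u+\dots+a_{n-1}u^{n-1}\}.
\]
Blow up $n$ times the point where the strict transform of $D_a$ meets the exceptional set. The $j$-th new curve has $q=j-n$, and $\mm$ has order $m$ along it. So the resolution stays small, and the last curve $E_a$ is crepant. Different values of $a$ give different sequences of centers, hence different divisors $E_a$.

The strict transform of $D_a$ is a curvette of $E_a$. Its ring $B_a=\CC\{u\}$ is generated over $R$ by $1,u,\dots,u^{m-1}$. With these generators, the proof of Proposition~\ref{prop:exist} gives a module of rank $m$, which is $M_{E_a}$ by Proposition~\ref{prop:rank}. The kernel $N_a$ of $R^m\to B_a$ has depth $2$, and by \eqref{eq:curvette} it agrees with $M_{E_a}^\vee$ on $U$. So $N_a\cong M_{E_a}^\vee$. By Theorem~\ref{th:main}, the modules $N_a$ are indecomposable and pairwise non-isomorphic.

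Finally, the map $(u,a)\mapsto\bigl(\pi(u,\sum a_iu^i),a\bigr)$ makes $\CC\{u,a\}$ a module over the local ring $A$ of $X\times\CC^{n-1}$ at $(x,0)$. By the Weierstrass finiteness theorem, it is generated by $1,u,\dots,u^{m-1}$. Since $\CC\{u,a\}$ is flat over $\CC\{a\}$, the kernel of $A^m\to\CC\{u,a\}$ is flat too, and its formation commutes with restriction to fibres. Over a small ball in $\CC^{n-1}$, this kernel defines a flat family with fibres $N_a$.
\end{proof}

\end{document}
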